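\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Mock theta functions of arbitrary depth]{The Bailey chain and mock theta functions of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn constructed four families of $q$-hypergeometric multisums which are mock theta functions. We extend each family so that it contains pure, as opposed to mixed, mock theta functions of every depth. Apart from a thin set of parameters in one family, we determine exactly where along the Bailey chain purity occurs. We also show that almost all of the new functions are not polynomials in functions of smaller depth.
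\end{abstract}

\maketitle

\section{Introduction}

Ramanujan presented his mock theta functions in 1920 as $q$-hypergeometric series, a typical example being
\[
\sum_{n\ge0}\frac{q^{n^2}}{(-q)_n^2},\qquad\text{where}\quad (a)_n=(a;q)_n=\prod_{m=0}^{n-1}(1-aq^m).
\]
Since the work of Zwegers \cite{Zw} (see also \cite{Za}), such a series is understood as a function which becomes modular of weight $1/2$ after adding the non-holomorphic Eichler integral of a unary theta function. If the integrals must first be multiplied by modular forms, the function is called mixed. If iterated integrals are needed, it is said to have higher depth \cite{ABMP,BN,MMR,Na}.

We make this precise. Write $e(x)=e^{2\pi \ii x}$ and $q=e(\tau)$. Let $\U$ be the span of the theta functions $\sum_{z\in z_0+\Z}z\,e(\kappa z^2w)$ with $z_0\in\Q$ and $\kappa\in\Q_{>0}$. We regard elements of $\U^{\otimes n}$ as functions of $w_1,\dots,w_n\in\HH$. Put $I(1)=1$ and
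\[
I(g_1\otimes\dots\otimes g_n)(\tau,w)=\int_w^{\ii\infty}\frac{g_1(u)\,I(g_2\otimes\dots\otimes g_n)(\tau,u)}{\sqrt{-\ii(u+\tau)}}\,du .
\]
A holomorphic function $f$ on $\HH$ is a \emph{mixed mock theta function} of weight $\omega\in\hf\Z$ and depth at most $d$ if there are $f_n\in\mathcal O(\HH)\otimes\U^{\otimes n}$, with $f_0=f$, such that the restriction of
\[
\widehat f(\tau,w)=\sum_{n=0}^d I(f_n(\tau))(\tau,w)
\]
to $w=-\overline\tau$ transforms with weight $\omega$ under a subgroup of finite index in $\mathrm{Mp}_2(\Z)$ and grows at most exponentially at the cusps. The $f_n$ are unique by Lemma \ref{unique}. We call $f$ a (pure) \emph{mock theta function of depth $d\ge1$} if $\omega=d/2$ and $f_d$ is nonzero and independent of $\tau$.

For $d=1$ this is the usual notion, $f_1$ being essentially the shadow, and a product of $d$ such functions has depth $d$. These classes are stable under $\tau\mapsto N\tau$ for $N\in\Q_{>0}$. As is customary, we apply the same names to a $q$-series which becomes such a function on multiplication by a rational power of $q$.

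Next recall that $(\alpha_n,\beta_n)_{n\ge0}$ is a Bailey pair relative to $a$ if $\beta_n=\sum_{m=0}^n\alpha_m/((q)_{n-m}(aq)_{n+m})$. One step along the Bailey chain \cite{An} gives the new pair
\begin{equation}\label{chain}
\alpha_n'=\frac{(b)_n(c)_n(aq/bc)^n}{(aq/b)_n(aq/c)_n}\alpha_n,\qquad
\beta_n'=\sum_{m=0}^n\frac{(b)_m(c)_m(aq/bc)_{n-m}(aq/bc)^m}{(aq/b)_n(aq/c)_n(q)_{n-m}}\beta_m,
\end{equation}
and, subject to absolute convergence,
\begin{equation}\label{limit}
\sum_{n\ge0}(b)_n(c)_n(aq/bc)^n\beta_n=\frac{(aq/b)_\infty(aq/c)_\infty}{(aq)_\infty(aq/bc)_\infty}\sum_{n\ge0}\alpha_n'.
\end{equation}

Iterating \eqref{chain} usually turns a mock theta function into a mixed one. Using a change of base from \cite{BIS}, Lovejoy and Osburn \cite[Theorem 1.2]{LO} nevertheless found four infinite families of pure mock theta multisums. Lovejoy \cite{Lo2} then constructed general classes of Bailey pairs involving indefinite binary quadratic forms and obtained more families. Further examples appear in \cite{GL,LO2}. All of these have depth one. Males, Mono and Rolen \cite{MMR}, whose definition allows mixed functions, gave three double sums of depth two. Each is a product, and they asked for examples which are not. Nontrivial mock modular forms of depth two do arise in other ways, for instance from Vafa--Witten invariants and coupled Eisenstein series (see \cite{BN}).

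Here we extend the four families of \cite{LO} to every depth. Let $d\ge1$ and $r=\lfloor d/2\rfloor$. Let $\kk=(k_1,\dots,k_d)$ consist of integers $0=k_0<k_1<\dots<k_d=k$, and put $|\kk|=k_1+\dots+k_d$. \emph{If $d\ge2$, we assume throughout that $k_{i+1}-k_i\ge3$ for $0\le i<d$.} For an integer $h\geq 1$ and $\nn=(n_0,\dots,n_{k+h})$, define
\[
B(\nn;q)=\frac{(-1)^{n_k-r}(-q)_{n_k}\,q^{E(\nn)}}{(q^2;q^2)_{n_0-r}(q)_{n_1-n_0}\cdots(q)_{n_{k+h}-n_{k+h-1}}},
\]
where
\begin{align*}
E(\nn)={}&(d-1-2r)n_0+\sum_{s=1}^k\Bigl(\binom{n_s-n_{s-1}}2-n_s^2-n_s\Bigr)\\
&+\sum_{i=1}^d\sum_{s=1}^{k_i-1}n_s+\sum_{s=k}^{k+h-1}\binom{n_s+1}2 .
\end{align*}
With all sums taken over $n=n_{k+h}\ge\dots\ge n_0\ge r$, let
\begin{align*}
\RR_1(q)&=\sum q^{\binom{n+1}2}B(\nn;q),&
\RR_3(q)&=\sum\frac{(-1)^nq^{n^2+2n}(q;q^2)_n}{(-q^2;q^2)_n}B(\nn;q^2),\\
\RR_2(q)&=\sum\frac{q^{n^2+n}}{(-q)_n}B(\nn;q),&
\RR_4(q)&=\sum\frac{(-q)^n(q;q^2)_n}{(-q)_n}B(\nn;q).
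\end{align*}
To $\RR_j$ we attach the number
\[
L=\frac{h+a_j}{2}-k,\qquad (a_1,a_2,a_3,a_4)=(1,2,1,0),
\]
and we always assume $L>0$. Since $E(\nn)\ge(h/2-k)n_k^2-O(n_k)$, the series then converges absolutely. Our main result is the following.

\begin{thm}\label{main}
\textup{(1)} The series $\RR_j$ is a mock theta function of depth $d$ in each of these cases:
\begin{itemize}
\item[(a)] $j\in\{2,3,4\}$ and $h=2k+1$;
\item[(b)] $j=1$, $h=2k+1$ and $|\kk|$ is even;
\item[(c)] $j=4$, $h=2k+4$ and $|\kk|$ is odd.
\end{itemize}

\textup{(2)} In no other case is $\RR_2$, $\RR_3$ or $\RR_4$ a mock theta function of any depth. The same holds for $\RR_1$, except possibly when $L>1$ is an odd square, some $k_i/L$ is an odd integer, and $k_l(k_l+L)k(k+L)$ is a square for some $1\le l<d$.
\end{thm}

The series $\RR_j^{(m)}$ of \cite{LO} are the case $d=1$, $k=2^{m-2}$, $h=2k+1$. For $d=1$ the exception in (2) cannot occur, and part (1) overlaps with the constructions in \cite{GL,Lo2}. Case (c) has no counterpart in \cite{LO}.

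The new functions do not come from multiplying old ones.

\begin{thm}\label{indec}
Let $d\ge2$, and let $\RR_j$ be as in Theorem \ref{main}(1). Suppose there is a prime $p\equiv3\pmod4$ dividing $k$ exactly once, such that $k_0,\dots,k_{d-1}$ are distinct modulo $p$ and $p\nmid2(k_i+L)$ for $0\le i<d$. Then $\RR_j$ is not a polynomial in rational powers of $q$ and mixed mock theta functions of arbitrary weights and depths less than $d$. For fixed $d$ and $L$, such a prime exists for a set of $\kk$ of density one.
\end{thm}

For example, this applies to $\RR_1$, $\RR_2$ and $\RR_3$ with $\kk=(3,7)$ and $h=15$. Theorem \ref{indec} supplies, in every depth, the examples asked for in \cite{MMR}.

To prove these results, we move backwards along the Bailey chain, lift the parameter $a$ to $aq$ several times on the way, and then move forwards. This expresses $\RR_j$ as an indefinite theta series of signature $(1,d)$ divided by a unary theta function. The main difficulty is to show that the contributions to $f_d$ do not cancel.

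Section 2 collects the facts we need about completions. In Section 3 we construct the Bailey pair and compute $f_d$. Theorems \ref{main} and \ref{indec} are proved in Sections 4 and 5. The sign $\doteq$ denotes equality up to a nonzero constant factor.

\section{Indefinite theta series and iterated Eichler integrals}

We first show that a function determines its completion, its weight and its normalizing power of $q$.

\begin{lem}\label{unique}
Suppose that a finite sum $\sum_{\omega,\lambda}q^\lambda f^{\omega,\lambda}$ vanishes, where $\lambda\in\Q$ and $f^{\omega,\lambda}$ has a completion $\widehat f^{\omega,\lambda}$ of weight $\omega$ as in the introduction. Then $f_n^{\omega,\lambda}=0$ for all $\omega$, $\lambda$ and $n$.
\end{lem}

\begin{proof}
Fix $\tau$. Each $g\in\U$ is a cusp form of weight $3/2$, so it is $O((\operatorname{Im}w)^{-3/4})$ and decays exponentially at $\ii\infty$. Hence every iterated integral extends to a bounded continuous function of $w\in\HH\cup\R$. By the reflection principle, a combination of them which vanishes on $\R$ vanishes identically.

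Let $\Gamma$ be a group of finite index for which all the functions involved are modular. For $(\gamma,\phi)\in\Gamma$, analytic continuation from $w=-\overline\tau$ gives $\widehat f(\gamma\tau,-\gamma(-w))=\phi(\tau)^{2\omega}\widehat f(\tau,w)$. Letting $-\gamma(-w)\to\ii\infty$, we obtain
\[
\sum_{\omega,\lambda}e(\lambda\gamma\tau)\,\phi(\tau)^{2\omega}\,\widehat f^{\omega,\lambda}(\tau,-\gamma^{-1}\infty)=0 .
\]
Let $\gamma$ run through the powers of a hyperbolic element with attracting fixed point $x'$ and repelling fixed point $x$. Then $|\phi(\tau)|\to\infty$, so for the largest $\omega$ we get $\sum_\lambda e(\lambda x')\widehat f^{\omega,\lambda}(\tau,-x)=0$. As $\Gamma$ has finite index, the pairs $(x,x')$ are dense in $\R^2$. Thus each $\widehat f^{\omega,\lambda}(\tau,\cdot)$ vanishes on $\R$, and so identically. We repeat this for the smaller weights.

It remains to see that $I(\cdot)(\tau,\cdot)$ is injective on $\bigoplus_n\U^{\otimes n}$. In a relation, the constant term vanishes, as we see by letting $w\to\ii\infty$. Differentiation then gives $\sum_ig_i(w)F_i(w)=0$, where the $g_i\in\U$ are linearly independent and the $F_i$ are combinations of shorter iterated integrals. By modularity, $\sum_ig_i(w)F_i(\gamma w)=0$ for all $\gamma$ in a group of finite index. Taking powers of hyperbolic elements shows that each $F_i$ vanishes on a dense subset of $\R$. Hence $F_i=0$, and we conclude by induction on the length.
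\end{proof}

Now let $Q$ be a rational quadratic form on $V=\R^{d+1}$ with one positive and $d$ negative eigenvalues. Let $\ell_i^\pm$, $1\le i\le d$, be rational linear forms, and assume that
\begin{equation}\label{cone}
Q>0\ \text{ on }\ \mathcal C\setminus\{0\},\qquad \mathcal C=\{x:\ell_i^+(x)\ell_i^-(x)\ge0\text{ for all }i\}.
\end{equation}
Put $\Phi=2^{-d}\prod_i(\sgn\ell_i^++\sgn\ell_i^-)$. For $\sigma\in\{\pm\}^d$, the space $\bigcap_i\ker\ell_i^{\sigma_i}$ lies in $\mathcal C$ and is therefore a positive line.

A \emph{flag} is a choice of $\sigma$ and an ordering of the forms $\ell_i^{\sigma_i}$. Setting these forms to zero one at a time gives $V=F_0\supset F_1\supset\dots\supset F_d$. Write $x_F$ for the orthogonal projection of $x$ to $F$. Let $z_m(x)$ be the positive multiple of the $m$th form, evaluated at $x_{F_{m-1}}$, for which $Q(x_{F_{m-1}})=Q(x_{F_m})-z_m(x)^2$.

The next result is a form of the completion theorems of \cite{ABMP,FK,Na}. We include a proof because we need the top term explicitly.

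\begin{prop}\label{theta}
Let $\varphi$ be a finite linear combination of characteristic functions of lattice cosets in $\Q^{d+1}$, and suppose that no $\ell_i^\pm$ vanishes at a point of its support. Then $H=\sum_x\varphi(x)\Phi(x)q^{Q(x)}$ is a mixed mock theta function of weight $(d+1)/2$ and depth at most $d$, and
\[
H_d\doteq\sum_{\mathrm{flags}}\sum_x\varphi(x)\,q^{Q(x_{F_d})}\prod_{m=1}^dz_m(x)\,e(z_m(x)^2w_m).
\]
\end{prop}

\begin{proof}
Let $W_\sigma$ be the orthogonal complement of $\bigcap_i\ker\ell_i^{\sigma_i}$, with Euclidean norm $|v|^2=-Q(v)$. Put
\[
P(x)=\sum_\sigma\int_{W_\sigma}e^{-4\pi|v|^2}\prod_i\sgn\ell_i^{\sigma_i}(x+v)\,dv,
\]
so that $|P|\le1$, and $P=1$ if $d=0$. Each of the $2d$ walls $F=\ker\ell_i^\pm$, with the other $d-1$ pairs of forms, again satisfies \eqref{cone}. It thus has its own function $P_F$. Let $z_F$ be the form $z_1$ of a flag with $F_1=F$.

The summands of $P$ are generalized error functions. By \cite[\S3]{Na}, $P$ is smooth and satisfies Vign\'eras' equation $(\mathcal E-\Delta/4\pi)P=0$, where $\mathcal E$ is the Euler operator and $\Delta$ is the Laplacian of the bilinear form $Q(x+x')-Q(x)-Q(x')$. Moreover,
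\begin{equation}\label{dP}
dP=2\sum_Fe^{-4\pi z_F(x)^2}P_F(x_F)\,dz_F .
\end{equation}

Let $P^\infty(x)=\lim_{y\to\infty}P(\sqrt y\,x)$. The contribution of $\sigma$ is the product of the nonzero signs $\sgn\ell_i^{\sigma_i}(x)$, times a constant depending only on those forms $\ell_i^{\sigma_i}$ which vanish at $x$. Hence $P^\infty=\Phi$ off the walls. Also $P^\infty=0$ outside $\mathcal C$, since the two choices of $\sigma_i$ cancel when $\ell_i^+(x)\ell_i^-(x)<0$. Integrating \eqref{dP} gives
\begin{equation}\label{Pint}
P(\sqrt y\,x)=P^\infty(x)-\sum_F\int_y^\infty z_F(x)e^{-4\pi sz_F(x)^2}P_F(\sqrt s\,x_F)\frac{ds}{\sqrt s}.
\end{equation}

We claim that $P$ and each of its derivatives is $O(e^{2\pi Q(x)-\delta\|x\|^2})$ for some $\delta>0$. This bound holds for $P^\infty$ by \eqref{cone}. By induction and $|P_F|\le1$, we have $P_F(\sqrt s\,x_F)\ll e^{2\pi Q(x_F)-\delta\|x_F\|^2}$ uniformly for $s\ge1$. Since $\int_1^\infty|z|e^{-4\pi sz^2}s^{-1/2}ds\le e^{-4\pi z^2}$, the claim for $P$ follows from \eqref{Pint}. The claim for the derivatives follows inductively from \eqref{dP}.

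Thus $Pe^{-2\pi Q}$ is a Schwartz function. For such a solution of her equation, the theorem of Vign\'eras \cite{Vi} (see \cite[Theorem 2.1]{Na}) states that the series $\sum P(\sqrt{\operatorname{Im}\tau}\,x)q^{Q(x)}$, taken over the cosets of an even lattice in its dual, transform with weight $(d+1)/2$ under the Weil representation. These series are bounded at $\ii\infty$. So $\sum_x\varphi(x)P(\sqrt{\operatorname{Im}\tau}\,x)q^{Q(x)}$ has the required modularity and growth.

Finally, iterate \eqref{Pint} and substitute $u=2\ii s-\tau$. With the inner sum taken over the first $n$ steps of a flag, we find that
\[
P(\sqrt{\operatorname{Im}\tau}\,x)q^{Q(x)}=\sum_{n=0}^d\Bigl(\frac{\ii}{\sqrt2}\Bigr)^{n}\sum P^\infty_{F_n}(x_{F_n})q^{Q(x_{F_n})}\,I\Bigl(\prod_{m=1}^nz_me(z_m^2w_m)\Bigr)(\tau,-\overline\tau).
\]
The orthogonal decompositions here are rational, so $\varphi$ is a finite sum of products of coset functions of $x_{F_n},z_1,\dots,z_n$. Summing over $x$ therefore gives elements $H_n\in\mathcal O(\HH)\otimes\U^{\otimes n}$, with $H_0=H$ and $H_d$ as stated.
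\end{proof}

\section{The Bailey chain and mixed mock theta functions}

From now on $\RR_3$ stands for $\RR_3(q^{1/2})$. We use the following data. All sums are over $n\in\Z$, and $\theta_j(-1/\tau)\doteq\sqrt\tau\,\theta_j^*(\tau)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
j&(b,c)&t&\epsilon&\theta_j&\theta_j^*\\ \hline
1&(-q,\infty)&1&1&\sum(-1)^nq^{n^2}&\sum q^{(2n+1)^2/16}\\
2&(\infty,\infty)&1&1&\sum(-1)^nq^{\frac32(n+1/6)^2}&\theta_2\\
3&(q^{1/2},\infty)&\hf&-1&\sum q^{(n+1/4)^2}&\sum(-1)^nq^{n^2}\\
4&(q^{1/2},-q^{1/2})&0&-1&\sum q^{\frac12(n+1/2)^2}&\sum(-1)^nq^{n^2/2}
\end{array}
\]
Put $A=k+L$, $c_i=k_{i+1}-k_i$ for $0\le i<d$, and $c_d=-A$. Let $\nu_i=(i+1-d)/2$ and
\[
(s_i,t_i,\epsilon_i)=\begin{cases}(-1,0,-1)&\text{if $i=0$ and $d$ is odd},\\ (-1,1,1)&\text{if $i=0$ and $d$ is even},\\ (1,1,1)&\text{if $0<i<d$},\\ (\epsilon,t,\epsilon)&\text{if $i=d$}.\end{cases}
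\]
Note that $t_0+\dots+t_{d-1}=2r$. For $N\in\nu_i+\Z$, set
\[
G_i(N)=s_i^{N-\nu_i}\bigl(q^{-t_iN}-\epsilon_iq^{t_iN}\bigr)q^{-c_iN^2}.
\]
Then $G_0$ is even and $G_1,\dots,G_d$ are odd.

We now establish the Bailey pair behind the multisums. Placing a lift from $a$ to $aq$ between two runs along the chain is an idea of Lovejoy \cite{Lo1,Lo2}. Here it is iterated.

\begin{prop}\label{pair}
Let $\beta_n=(-q)_n^{-1}\sum B(\nn;q)$, summed over $n=n_{k+h}\ge\dots\ge n_0\ge r$ with $n$ fixed. Then $(\alpha_n,\beta_n)$ is a Bailey pair relative to $q$, where for some $\lambda\in\Q$,
\[
\alpha_n\doteq q^{\lambda+h\binom{n+1}2-n}\,\frac{1-q^{2n+1}}{1-q}\sum_{\substack{N_i\in\nu_i+\Z\\ |N_0|<N_1<\dots<N_{d-1}<n+1/2}}\ \prod_{i=0}^{d-1}G_i(N_i).
\]
For $d=1$ the range of summation is $|N_0|\le n$.
\end{prop}

\begin{proof}
For $\mu\in\Z$, say that $(\beta_n)_{n\in\Z}$ and an even function $a$ on $\mu/2+\Z$ form a pair of type $\mu$ if
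\[
\beta_n=\sum_N\frac{a(N)}{(q)_{n+\mu/2-N}(q)_{n+\mu/2+N}},
\]
where $1/(q)_m=0$ for $m<0$. Up to a shift of $n$, this is a Bailey pair relative to $1$ or $q$. In particular, for $\mu=1$ we have $\alpha_n=2a(n+\hf)/(1-q)$.

The case $b,c\to0$ of \eqref{chain} is the \emph{backward step}, which preserves the type:
\[
\beta_n\mapsto q^{-n^2-\mu n}\sum_{m\le n}\frac{(-1)^{n-m}q^{\binom{n-m}2}}{(q)_{n-m}}\beta_m,\qquad a(N)\mapsto q^{\mu^2/4-N^2}a(N).
\]
The \emph{lift} passes from type $\mu$ to type $\mu+1$:
\[
\beta_n\mapsto q^{-n}\beta_n,\qquad a(N)\mapsto\hf q^{(\mu+1)/2}\bigl(q^{-|N|}-q^{|N|}\bigr)\sum_{|N'|<|N|}a(N').
\]
To verify this, put $M=n+(\mu+1)/2$ and sum the telescoping identity
\[
\frac{q^M(q^{-N}-q^N)}{(q)_{M-N}(q)_{M+N}}=\frac1{(q)_{M-N}(q)_{M+N-1}}-\frac1{(q)_{M-N-1}(q)_{M+N}}
\]
over $N>|N'|$.

Comparing coefficients in $1/((z)_\infty(-z)_\infty)=1/(z^2;q^2)_\infty$ shows that $a(N)=(-1)^N$ and $\beta_n=(-1)^{n-r}/(q^2;q^2)_{n-r}$ form a pair of type $-2r$. If $d$ is even, lift it once. In either case we now have type $1-d$. For $i=0,\dots,d-1$ in turn, make $c_i$ backward steps and then lift. This ends in type $1$. Finally, apply \eqref{chain} $h$ times with $a=q$, $b=-q$ and $c\to\infty$. Each application sends
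\[
\alpha_n\mapsto q^{\binom{n+1}2}\alpha_n,\qquad\beta_n\mapsto\frac1{(-q)_n}\sum_{m\le n}\frac{(-q)_mq^{\binom{m+1}2}}{(q)_{n-m}}\beta_m .
\]
For $1\le s\le k$, the backward steps and lifts contribute $(\#\{i:k_i>s\}-1)n_s$ to the linear part of the exponent, in agreement with $E(\nn)$. The result follows.
\end{proof}

For $d=1$ we have $\alpha_0=1$ and hence
\[
\alpha_n=q^{h\binom{n+1}2-n}\,\frac{1-q^{2n+1}}{1-q}\sum_{|N|\le n}(-1)^Nq^{-kN^2}.
\]
With $k=2^{m-2}$ and $h=2k+1$, this is the sequence of \cite[Proposition 4.1]{LO}. Since $\alpha$ determines $\beta$, our series then coincide with those of \cite{LO}.

Insert Proposition \ref{pair} into \eqref{limit}, with $(b,c)$ as in the table. Apart from a factor $(1-q)^{-1}$, the summand on the right is $\alpha_nq^n(1-q)/(1-q^{2n+1})$ multiplied by
\[
\epsilon^nq^{a_j\binom{n+1}2}\bigl(q^{-tn}-\epsilon q^{t(n+1)}\bigr)
\]
and by $1$, $1$, $1-q^{1/2}$ or $(1-q)/2$, respectively. The triple product identity then gives, for some $\lambda\in\Q$,
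\begin{equation}\label{hecke}
\RR_j\doteq\frac{q^\lambda}{\theta_j}\sum_{\substack{N_i\in\nu_i+\Z\\|N_0|<N_1<\dots<N_d}}\ \prod_{i=0}^dG_i(N_i).
\end{equation}

Let $Q(x)=-\sum_{i=0}^dc_ix_i^2$ and $\ell_i^\pm(x)=x_i\mp x_{i-1}$. The cone $\mathcal C$ is given by $|x_0|\le\dots\le|x_d|$. On it $Q(x)\ge Lx_d^2$, so \eqref{cone} holds. We complete the squares in \eqref{hecke} by setting $x_i=N_i\pm t_i/2c_i$. Put $\gamma_i^\pm=\nu_i\pm t_i/2c_i$. Our assumptions on $\kk$ give $t_{i-1}/|c_{i-1}|+t_i/|c_i|<1$. Thus, for all choices of signs,
\begin{equation}\label{small}
0<\gamma_i^\pm-\gamma_{i-1}^\pm<1,
\end{equation}
and the substitution does not change the sign of any $\ell_i^\pm$.

Let $\chi_\gamma^s$ be the function supported on $\gamma+\Z$ with $\chi_\gamma^s(\gamma+n)=s^n$. Put
\[
\varphi_i=\chi^{s_i}_{\gamma_i^+}-\epsilon_i\chi^{s_i}_{\gamma_i^-},\qquad\varphi(x)=\prod_{i=0}^d\varphi_i(x_i).
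\]
Again $\varphi_0$ is even and the other $\varphi_i$ are odd. Equation \eqref{hecke} becomes $\RR_j\doteq q^{\lambda'}H/\theta_j$, with $H$ as in Proposition \ref{theta}. As $\theta_j$ has no zeros in $\HH$, the series $\RR_j$ is a mixed mock theta function of weight $d/2$ and depth at most $d$.

We make $H_d$ explicit. Sign changes of $x_1,\dots,x_d$ permute the $\sigma$ transitively. By the parity of the $\varphi_i$, all $\sigma$ contribute equally, so we may take $\sigma=(+,\dots,+)$. For an interval $J\subseteq[0,d]$ of integers, put
\[
c_J=\sum_{i\in J}c_i,\qquad\overline x_J=\frac1{c_J}\sum_{i\in J}c_ix_i,\qquad\overline x=\overline x_{[0,d]}.
\]
Thus $c_{[l,i-1]}=k_i-k_l$ and $c_{[i,d]}=-(k_i+L)$.

Let $n\in\{d-1,d\}$, and let $\pi$ be a permutation of $\{1,\dots,n\}$. Start from the intervals $\{0\},\dots,\{n\}$. At step $m$, merge the interval $J$ ending at $\pi(m)-1$ with the interval $J'$ beginning at $\pi(m)$, and set
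\begin{equation}\label{zdef}
z_{\pi,m}(x)=\sqrt{\frac{c_Jc_{J'}}{c_{J\cup J'}}}\,(\overline x_{J'}-\overline x_J),\qquad
\Omega_n(x)=\sum_\pi\prod_{m=1}^nz_{\pi,m}\,e(z_{\pi,m}^2w_m).
\end{equation}
For $n=d$ these are the coordinates attached to the flags. Therefore
\[
H_d\doteq\Sigma:=\sum_x\varphi(x)\,q^{L\overline x^2}\,\Omega_d(x).
\]
Together with Lemma \ref{unique}, this proves the following criterion.

\begin{prop}\label{crit}
The series $\RR_j$ is a mock theta function if and only if $\Sigma=\theta_j(\tau)T$ for some nonzero $T\in\U^{\otimes d}$. Its depth is then $d$.
\end{prop}

\section{Proof of Theorem \ref{main}}

We detect nonvanishing after Poisson summation. As a measure, $\varphi_i$ equals $\sum_m\varphi_i^*(m)e(mx)$, where $m$ runs over $\Z$ if $s_i=1$ and over $\hf+\Z$ if $s_i=-1$, and
\[
\varphi_i^*(m)=e(-m\gamma_i^+)-\epsilon_ie(-m\gamma_i^-).
\]
In particular,
\begin{equation}\label{phid}
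\varphi_d^*(m)=\begin{cases}2\ii(-1)^m\sin(\pi m/A)&\text{if $j\le2$},\\ 2e(-m/2)\cos(\pi tm/A)&\text{if $j\ge3$}.\end{cases}
\end{equation}
For $n\in\{d-1,d\}$ and $\mathbf m=(m_0,\dots,m_n)$, put $x^{\mathbf m}=(m_i/2c_i)_i$ and
\[
S_n(K)=\sum_{m_0+\dots+m_n=K}\ \prod_{i=0}^n\varphi_i^*(m_i)\cdot\Omega_n(x^{\mathbf m}).
\]
The partial sums $K_i=m_0+\dots+m_{i-1}$, $1\le i\le n$, run freely over $\hf+\Z$. The total $K$ lies in $\Z$ if $n=d$ and $j\ge3$, and in $\hf+\Z$ otherwise. The substitutions $m_i\mapsto-m_i$ and $m_i\mapsto m_i+c_i$ give
\begin{equation}\label{sym}
S_n(-K)=S_n(K),\qquad S_{d-1}(K+k)=(-1)^{|\kk|-k}S_{d-1}(K).
\end{equation}
For the second identity we used $\sum_{i<d}c_i(d-1-i)=|\kk|-k$ and $\sum_{i<d}t_i=2r$.

For $n=d$ and every $\pi$, we have $\sum_im_ix_i=K\overline x+2\sum_lz_{\pi,l}(x)z_{\pi,l}(x^{\mathbf m})$. The Jacobian of $x\mapsto(\overline x,z_{\pi,1},\dots,z_{\pi,d})$ has absolute value independent of $\pi$. Evaluating the Gaussian integrals gives
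\begin{equation}\label{poisson}
\Sigma\Bigl(-\frac1\tau;-\frac1{w_1},\dots,-\frac1{w_d}\Bigr)\doteq\tau^{1/2}\prod_{l=1}^dw_l^{3/2}\sum_Kq^{K^2/4L}S_d(K).
\end{equation}

The key step is that one period of $S_n(K)$ can be evaluated in closed form. Define the linear functional
\[
\mathcal L(S)=\lim_{\delta\to0^+}\int_{\delta<u_1<\dots<u_n}S\Bigl(\frac{\ii u_1}{2\pi},\dots,\frac{\ii u_n}{2\pi}\Bigr)du_1\cdots du_n,
\]
with $\mathcal L(S)=S$ if $n=0$.

\begin{lem}\label{period}
Let $\xi=K/c_{[0,n]}$, so that $\xi=K/k$ if $n=d-1$ and $\xi=-K/L$ if $n=d$. Suppose that $k_i\xi\notin\hf+\Z$ for $1\le i\le n$. Then, with $C>0$ independent of $K$,
\[
|\mathcal L(S_n(K))|=C\,\frac{|\sin\pi\xi|^{2r}}{\prod_{i=1}^n|\cos\pi k_i\xi|}\times\begin{cases}1&\text{if $n=d-1$},\\|1-\epsilon e(t\xi)|&\text{if $n=d$}.\end{cases}
\]
In particular, $S_{d-1}(K)\ne0$ whenever $\gcd(2K,k)=1$.
\end{lem}

\begin{proof}
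Let $W=\{v\in\R^{n+1}:\sum c_iv_i=0\}$, with the positive definite inner product $\langle v,v'\rangle=\sum c_iv_iv_i'$. Define $b_i\in W$ by $\langle b_i,v\rangle=v_i-v_{i-1}$. Let $v$ be the projection of $x^{\mathbf m}$ to $W$ along $(1,\dots,1)$. Summation by parts gives
\[
v=\sum_{i=1}^n\eta_ib_i,\qquad\eta_i=-\hf(K_i-k_i\xi)\ne0 .
\]
The numbers $z_{\pi,l}(x^{\mathbf m})$ are the coordinates of $v$ in the Gram--Schmidt orthonormalization of $b_{\pi(1)},\dots,b_{\pi(n)}$. Let $\operatorname{vol}$ be the volume of the parallelepiped spanned by the $b_i$. We claim that
\begin{equation}\label{flagsum}
\sum_\pi\prod_{l=1}^n\frac{z_{\pi,l}}{z_{\pi,l}^2+\dots+z_{\pi,n}^2}=\frac1{\operatorname{vol}\cdot\,\eta_1\cdots\eta_n}.
\end{equation}
(Compare the asymptotics of the complementary error functions in \cite[\S3]{Na}.) This holds for any basis of a Euclidean space, by induction on $n$. Indeed, projecting orthogonally to $b_i$ shows that the terms with $\pi(1)=i$ contribute
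\[
\frac{\langle v,b_i\rangle}{|b_i|\,|v|^2}\cdot\frac{|b_i|\,\eta_i}{\operatorname{vol}\cdot\,\eta_1\cdots\eta_n},
\]
and $\sum_i\eta_i\langle v,b_i\rangle=|v|^2$.

Integrating term by term and using \eqref{flagsum}, we obtain
\[
\mathcal L(S_n(K))=\frac{(-2)^n}{\operatorname{vol}}\lim_{\delta\to0^+}\sum_{K_1,\dots,K_n\in\frac12+\Z}\frac{e^{-\delta|v|^2}\prod_{i=0}^n\varphi_i^*(m_i)}{\prod_{i=1}^n(K_i-k_i\xi)}.
\]
Expand $\prod\varphi_i^*(m_i)$ into terms
\[
e\Bigl(-\sum_im_i\gamma_i\Bigr)=e(-K\gamma_n)\prod_{i=1}^ne\bigl(K_i(\gamma_i-\gamma_{i-1})\bigr),\qquad\gamma_i\in\{\gamma_i^+,\gamma_i^-\}.
\]
By \eqref{small}, we may apply in each variable the Fourier expansion
\[
\sum_{M\in\frac12+\Z}\frac{e(Mu)}{M-\zeta}=\frac{2\pi\ii\,e(\zeta u)}{1+e(\zeta)}\qquad(0<u<1).
\]
The passage to the limit is justified because the factor $e^{-\delta|v|^2}$ amounts to convolution with a Gaussian approximate identity, and we are evaluating a bounded function at a point of continuity.

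The effect is to replace each $K_i$ by $k_i\xi$, hence each $m_i$ by $c_i\xi$, and to multiply by $\prod_i2\pi\ii/(1+e(k_i\xi))$. Since $|e(-c_i\xi\gamma_i^+)-\epsilon_ie(-c_i\xi\gamma_i^-)|=|1-\epsilon_ie(t_i\xi)|$, the formula follows. The last assertion holds because $0<k_i<k$ for $1\le i<d$.
\end{proof}

Where Lemma \ref{period} gives no information about $S_d(K)$, we look at the last variable. If $\pi(d)=i$, then \eqref{zdef} gives
\begin{equation}\label{last}
z_{\pi,d}(x^{\mathbf m})=-\frac{y_i}2\sqrt{\frac{L}{k_i(k_i+L)}},\qquad y_i=K_i+\frac{k_iK}L .
\end{equation}
Consider the part of $S_d(K)$ coming from permutations with $\pi(d)=d$. For $y>0$, its coefficient of $e(Ly^2w_d/4kA)$ is $-\frac y2\sqrt{L/kA}$ times
\[
D(K,y)=S_{d-1}\Bigl(y-\frac{kK}L\Bigr)\varphi_d^*\Bigl(\frac{AK}L-y\Bigr)-S_{d-1}\Bigl(y+\frac{kK}L\Bigr)\varphi_d^*\Bigl(\frac{AK}L+y\Bigr).
\]
Here a term is omitted if the argument of $S_{d-1}$ is not in $\hf+\Z$.

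\begin{lem}\label{top}
If $j\le2$ and $L>1$, then $D(\hf,y)\ne0$ for some $y>0$.
\end{lem}

\begin{proof}
Suppose not. Take $y=\hf+k/2L+nk$ with $n\ge0$, and put $u=y/A$. Apply a linear functional which is nonzero on $S_{d-1}(\hf)$. By \eqref{phid} and \eqref{sym}, we get
\[
a\sin\pi\Bigl(\frac1{2L}-u\Bigr)=\pm b\sin\pi\Bigl(\frac1{2L}+u\Bigr),
\]
where $a\ne0$ and $b$ are independent of $n$. As $L>1$, the two sines are linearly independent functions of $u$. Each sign therefore allows at most one value of $u$ modulo $1$. This forces $k/A=\hf$, so $k=L$ and $u=1/2L+n/2$. Now $n=0$ gives $b=0$, and $n=1$ gives $a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
In cases (a) and (b) we have $L=1,\frac32,1,\hf$ for $j=1,2,3,4$, and in case (c) we have $L=2$. Translation by $(1,\dots,1)$ fixes $\Omega_d$ and multiplies $\varphi$ by $-\epsilon$. Hence, summing over $x$ modulo this translation,
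\begin{equation}\label{lines}
\Sigma=\sum_x\varphi(x)\,\vartheta(\overline x)\,\Omega_d(x),\qquad\vartheta(u)=\sum_{n\in\Z}(-\epsilon)^nq^{L(n+u)^2}.
\end{equation}
On the support of $\varphi$,
\begin{equation}\label{cong}
2L\overline x=2AN_d-\sum_{i<d}2c_iN_i\pm t_0\pm\dots\pm t_d\ \in\ |\kk|\pm t+L(1+2\Z)+2\Z .
\end{equation}
Modulo $1$, this leaves the following possibilities.
\begin{itemize}
\item For $j=1$ we have $\overline x\equiv0$.
\item For $j=2$ we have $\overline x\equiv\pm\frac16$ or $\hf$.
\item For $j=3$ we have $\overline x\equiv\pm\frac14$.
\item For $j=4$ we have $\overline x\equiv\hf$ in case (a), and $\overline x\equiv\pm\frac14$ in case (c).
\end{itemize}
In every instance $\vartheta(\overline x)$ is a constant multiple of $\theta_j$, possibly zero. Thus $\Sigma=\theta_jT$. By Proposition \ref{crit} and \eqref{poisson}, it remains to find $K$ with $S_d(K)\ne0$.

For $j=2$, take $K=\hf$. Then $\xi=-\frac13$, and Lemma \ref{period} gives $S_d(\hf)\ne0$.

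For $j\ge3$, take $K=0$. All $y_i$ lie in $\hf+\Z$, so by \eqref{last} the exponent $L/16kA$ in $w_d$ arises only from $\pi(d)=d$. Moreover,
\begin{equation}\label{D0}
D(0,\hf)=-2S_{d-1}(\hf)\varphi_d^*(\hf)\ne0 .
\end{equation}

For $j=1$, take $K=\hf$. Let $y=\hf$ if $k$ is even and $y=1$ if $k$ is odd. All $y_i$ lie in $\hf\Z$. Hence the exponent $y^2/4kA$ could arise from $\pi(d)=i<d$ only if $k(k+1)=4k_i(k_i+1)$. This is impossible, since the right side lies strictly between $2k_i(2k_i+1)$ and $(2k_i+1)(2k_i+2)$. By \eqref{phid} and \eqref{sym},
\[
D(\hf,y)=\bigl(1+(-1)^{|\kk|}\bigr)S_{d-1}(y-k/2)\,\varphi_d^*(A/2-y).
\]
This is nonzero, because $|\kk|$ is even, $\gcd(2y-k,k)=1$ and $0<A/2-y<A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $\RR_j$ is a mock theta function. Then $\Sigma=\theta_jT$ with $T\ne0$, and \eqref{poisson} gives
\begin{equation}\label{pure}
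\sum_Kq^{K^2/4L}S_d(K)=\theta_j^*\,T^*,\qquad T^*\ne0 .
\end{equation}
By \eqref{sym}, the numbers $K^2/4L$ with $S_d(K)\ne0$ are exactly the exponents of $\theta_j^*$.

First let $j=1$. The exponent $1/16$ occurs, so $L=(2K)^2$ is an odd square. If $L=1$ and $|\kk|$ is odd, then \eqref{cong} gives $\overline x\in\hf+\Z$, and $\Sigma=0$ by \eqref{lines}. So $L=1$ leads to case (b). If $L>1$, then $S_d(\hf)=0$, since $1/16L<1/16$. By Lemma \ref{period}, some $k_i/L$ is then an odd integer. Also, the nonzero coefficient supplied by Lemma \ref{top} must be cancelled by terms with $\pi(d)=l<d$. By \eqref{last}, $k_l(k_l+L)k(k+L)$ is a square for some such $l$. This is the stated exception.

Next let $j=2$. The exponent $1/24$ occurs, so $2L=3(2K)^2$ is odd and at least $3$. Lemma \ref{period} with $\xi=-1/2L$ gives $S_d(\hf)\ne0$. Hence $1/16L\ge1/24$, and $L=\frac32$.

Now let $j=3$. Since $\theta_3$ contains $q^{1/16}$, some $x$ in the support of $\varphi$ has $L=(4L\overline x)^2$. By \eqref{cong}, $4L\overline x$ is an integer. So $L$ is an integer, and \eqref{cong} then shows that $4L\overline x$, and hence $L$, is odd. If $L>1$, Lemma \ref{period} gives $S_d(1)\ne0$. But $1/4L$ is not an exponent of $\theta_3^*$, so $L=1$.

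Finally let $j=4$. Here \eqref{pure} says that $2L=M^2$ for a positive integer $M$, that $S_d(K)=0$ if $M\nmid K$, and that $S_d(K)=\pm S_d(0)$ if $M\mid K$. Suppose $M$ has an odd prime factor, and let $K$ be the largest power of $2$ dividing $M^2$. Then $\xi$ has odd denominator greater than $1$, so $S_d(K)\ne0$ by Lemma \ref{period}, a contradiction. If $M=1$ we are in case (a). If $M=2$, then $\Sigma$ contains $q^{1/8}$ only if $4\overline x$ can be odd. By \eqref{cong}, we are then in case (c).

It remains to exclude $4\mid M$. If $d=1$, Lemma \ref{period} applies to at least one of $K=1,2$ and gives $S_1(K)\ne0$, a contradiction. If $d\ge2$, note that $M$ divides $L/2$, so $S_d(L/2)=\pm S_d(0)$. For both values of $K$ all $y_i$ lie in $\hf\Z$. Comparing coefficients of $e(Lw_d/16kA)$ therefore gives $D(L/2,\hf)=\pm D(0,\hf)$. As $\varphi_d^*=\pm2\ii$, it follows from \eqref{sym} and \eqref{D0} that $k$ is even and
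\[
S_{d-1}\Bigl(\frac{1-k}2\Bigr)=\pm S_{d-1}\Bigl(\frac12\Bigr).
\]
Apply Lemma \ref{period} to both sides, and put $u=\pi/2k\le\pi/12$. Since $k-k_i\ge3$ for $i<d$, we obtain
\[
\cos^{2r}u\le\frac{\sin^{2r}u}{\prod_{i=1}^{d-1}\cos k_iu}\le\frac{\sin^{2r}u}{\sin^{d-1}3u}.
\]
This is impossible, because $\tan u<\sin3u<1$ and $2r\ge d-1\ge1$.
\end{proof}

\section{Proof of Theorem \ref{indec}}

Completions multiply, and a product of iterated integrals is the iterated integral of the shuffle product. Suppose that $\RR_j$ is a polynomial of the stated kind. By Lemma \ref{unique}, $T$ is then a linear combination of shuffle products of tensors of positive length. The tensor $T^*$ in \eqref{pure} is obtained, up to a constant, by applying one linear automorphism of $\U$ to every factor of $T$. So $T^*$, and with it each $S_d(K)$, is also such a combination. We construct a functional which contradicts this.

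By hypothesis, $c_J$ is a $p$-adic unit for every interval $J$ other than $[0,d-1]$, while $c_{[0,d-1]}=k$ has valuation one. By \eqref{zdef}, a nonzero exponent produced by merging $J$ and $J'$ lies in the rational square class of $c_Jc_{J'}c_{J\cup J'}$.

We claim that the class of $kAL$ arises only from $J=[0,d-1]$ and $J'=\{d\}$. This class has odd valuation, so the only other candidates have $J\cup J'=[0,d-1]$. In that case $k_i(k-k_i)AL$ would be a rational square for some $1\le i<d$. But this number is a $p$-adic unit congruent to $-(k_iL)^2$, and $p\equiv3\pmod4$. The claim follows.

There are $K$ and $y>0$ with $D(K,y)\ne0$. For $j\ne2$ we found them in the proof of Theorem \ref{main}(1), and for $j=2$ they come from Lemma \ref{top}. By the claim, $S_d(K)$ has a nonzero coefficient at some $e(E_1w_1+\dots+E_dw_d)$ with $E_d=Ly^2/4kA$. Moreover, $E_d$ never occurs as an exponent in $w_1,\dots,w_{d-1}$.

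Let $\kappa_l$ be the functional on $\U$ which extracts the coefficient of $e(E_lw)$. In the tensor algebra, form
\[
\Lambda=[\kappa_1,[\kappa_2,\dots,[\kappa_{d-1},\kappa_d]\dots]].
\]
Every term in the expansion of $\Lambda$ other than $\kappa_1\otimes\dots\otimes\kappa_d$ has $\kappa_d$ in one of the first $d-1$ positions. Hence $\Lambda(S_d(K))\ne0$. On the other hand, Lie elements annihilate all shuffle products of tensors of positive length \cite{Re}. This is the required contradiction.

For the last assertion, fix $d$ and $L$. For a large prime $p\equiv3\pmod4$, the hypothesis is a condition on $\kk$ modulo $p^2$ of density $1/p+O(1/p^2)$. These conditions are independent for any finite set of primes, and $\sum_{p\equiv3\,(4)}1/p$ diverges. So the set of $\kk$ satisfying none of them has density zero. \qed

\section{Concluding Remarks}

We have not decided the exceptional parameters for $\RR_1$ in Theorem \ref{main}(2). For a given $\kk$ they involve at most finitely many $h$, and none if each $k_i$ is even or squarefree. We expect that they give no further mock theta functions. We also do not know whether the prime in Theorem \ref{indec} can be dispensed with. For $d\ge2$ we excluded gaps $k_{i+1}-k_i\le2$, where \eqref{small} can fail and completing the square may produce terms of lower weight. Finally, our multisums involve many summations, and it would be interesting to know how few suffice in a given depth.

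\end{document}
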